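\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs,tabularx}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\Ein}{\operatorname{Ein}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\cond}{\operatorname{cond}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\dsec}{\delta_{\mathrm{sec}}}
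\newcommand{\dric}{\delta_{\mathrm{Ric}}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\title[A short proof of curvature sign rigidity]
{A Short Proof of Curvature Sign Rigidity and the Sharp Ricci Pinching Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gao, Liu and Zhang recently proved that, in dimension $n\ge3$, locally uniform pointwise pinching prevents the sectional curvature of a connected manifold from changing sign. They proved the same for Ricci curvature above the sharp threshold $1/(n-1)$. We give a short proof of both theorems. If the sign changed, the Einstein tensor applied to the gradient of one bump function would generate a flow that maps a relatively compact open set onto itself and strictly increases its volume.

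The argument needs no monotonicity formula, no truncation of the Einstein tensor and no distributional derivatives. The same bump function proves the underlying support theorem for integrable tensors in a few lines. We also obtain the three families of examples that make the Ricci threshold sharp from a single formula, and we show that the flat set cannot disconnect any connected open set.
\end{abstract}

\maketitle

\section{Introduction and main results}

By Schur's lemma, a connected manifold of dimension at least three whose sectional curvature is constant at each point has constant curvature. Theorems that relax this hypothesis to pointwise pinching, such as the sphere theorem of Brendle and Schoen \cite{BS}, assume a fixed sign of curvature. Gao, Liu and Zhang \cite{GLZ} showed that pinching already forces the sign to be fixed, and they found the exact amount of pinching needed in the Ricci case.

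Their proof, the only earlier one known to us, has three analytic steps. The Einstein tensor is cut off outside one sign region and shown to remain weakly divergence-free, by one argument for sectional curvature and another for Ricci curvature. A virial monotonicity formula is then derived on geodesic balls. Finally, vanishing is propagated along chains of balls. We replace these steps by one Hessian computation and Liouville's volume formula.

Manifolds and metrics are smooth, and manifolds have no boundary. They need not be complete or compact. We identify symmetric $2$-tensors with self-adjoint endomorphisms, and for a definite tensor $A$ with eigenvalues $\lambda_i$ we write $\cond A=\max\abs{\lambda_i}/\min\abs{\lambda_i}$. The contracted Bianchi identity states that
\begin{equation}\label{eq:Bianchi}
\diver\Ein=0,\qquad \Ein=\Ric-\tfrac12\Scal\,g.
\end{equation}

\subsection{Trichotomies and pinching}

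We use the terminology of \cite{GLZ}.

\begin{definition}[Sectional trichotomy]
Let $\cP_{\mathrm{sec}}$, $\cN_{\mathrm{sec}}$ and $\cZ_{\mathrm{sec}}$ be the sets of points where the sectional curvatures $K(\sigma)$ are all positive, all negative and all zero, respectively. The \emph{sectional sign trichotomy} holds if these sets cover $M$. Outside $\cZ_{\mathrm{sec}}$ we then put $\dsec=\min_\sigma\abs{K(\sigma)}/\max_\sigma\abs{K(\sigma)}$. The pinching is \emph{locally uniform on} a set $P$ if $\inf_{P\cap\Omega}\dsec>0$ for each compact $\Omega\subset M$.
\end{definition}

\begin{definition}[Ricci trichotomy]
Let $\cP_{\Ric}$, $\cN_{\Ric}$ and $\cZ_{\Ric}$ be the sets where $\Ric$ is positive definite, negative definite and zero, respectively. The \emph{Ricci sign trichotomy} holds if these sets cover $M$. Outside $\cZ_{\Ric}$ we then put $\dric=1/\cond\Ric$. With $\delta_c=1/(n-1)$, the pinching is \emph{locally uniformly supercritical on} $P$ if $\inf_{P\cap\Omega}\dric>\delta_c$ for each compact $\Omega\subset M$.
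\end{definition}

In both cases the \emph{phases} $\cP$ and $\cN$ are open and disjoint. Under the trichotomy their boundaries therefore lie in $\cZ$.

\subsection{Two tensor theorems}

The first is the support theorem of \cite{GLZ}.

\begin{theorem}[Support rigidity, {\cite[Theorem 1.3]{GLZ}}]\label{thm:support}
Let $T$ be a locally integrable symmetric $2$-tensor on a connected manifold $(M^n,g)$, with
\[
\int_M\inner{T}{\Hess\phi}\dd V=0\qquad\text{for all }\phi\in C_c^\infty(M).
\]
Suppose that $T\ge0$ and $\kappa T\ge(\tr T)g$ almost everywhere, for a locally bounded function $\kappa\ge n$. If $T$ vanishes almost everywhere on some nonempty open set, then it vanishes almost everywhere on $M$.
\end{theorem}

The curvature results follow instead from the next statement, which we prove independently. It asks nothing of the sign of the tensor outside $\overline P$, so no truncation is needed to apply it.

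\begin{theorem}[Density of a definite phase]\label{thm:dense}
Let $(M,g)$ be connected, let $P\subset M$ be open and nonempty, and let $E$ be a divergence-free symmetric $2$-tensor of class $C^1$ on $M$. Suppose that
\begin{enumerate}[label=(\roman*)]
\item $E>0$ on $P$ and $E=0$ on $\partial P$;
\item $\cond E$ is bounded on $P\cap\Omega$ for each compact $\Omega\subset M$.
\end{enumerate}
Then $P$ is dense in $M$.
\end{theorem}

\begin{corollary}[Tensor sign rigidity, {\cite[Theorem 1.4]{GLZ}}]\label{cor:tensor}
Let $E$ be a divergence-free symmetric $2$-tensor of class $C^1$ on a connected manifold. Suppose that $E$ is definite wherever it is nonzero, and that $\cond E$ is bounded on the part of each compact set where $E\ne0$. Then $E\ge0$ everywhere or $E\le0$ everywhere.
\end{corollary}

\subsection{Results for sectional curvature}

\begin{theorem}[Sectional sign rigidity, {\cite[Theorem 1.5]{GLZ}}]\label{thm:sectional}
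Let $(M^n,g)$, $n\ge3$, be connected and satisfy the sectional sign trichotomy. If the pinching is locally uniform on one of the phases $\cP_{\mathrm{sec}}$, $\cN_{\mathrm{sec}}$, then that phase is empty or dense. In the second case the other phase is empty and $\cZ_{\mathrm{sec}}$ has no interior.

In particular, if the pinching is locally uniform on both phases, then either $g$ is flat, or exactly one phase is nonempty and $\cZ_{\mathrm{sec}}$ has no interior.
\end{theorem}

The proof also strengthens \cite[Theorem 1.6(i)]{GLZ}, which excludes $C^1$ hypersurfaces and graphs of small Lipschitz constant from the flat set.

\begin{corollary}[The flat set does not separate]\label{cor:separate}
In Theorem~\ref{thm:sectional}, suppose that the pinching is locally uniform on a nonempty phase. Then $W\setminus\cZ_{\mathrm{sec}}$ is connected for every connected open set $W\subset M$. In particular, in no chart does $\cZ_{\mathrm{sec}}$ contain the graph of a continuous function on a nonempty open subset of $\R^{n-1}$.
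\end{corollary}

\subsection{Results for Ricci curvature}

\begin{theorem}[Sharp Ricci threshold, {\cite[Theorem 1.7]{GLZ}}]\label{thm:ricci}
Let $n\ge3$.
\begin{enumerate}[label=(\alph*)]
\item Let $(M^n,g)$ be connected and satisfy the Ricci sign trichotomy. If the pinching is locally uniformly supercritical on one of the phases $\cP_{\Ric}$, $\cN_{\Ric}$, then that phase is empty or dense. In the second case the other phase is empty and $\cZ_{\Ric}$ has no interior.
\item Given $\delta\in(0,\delta_c)$, some slab $(-\eps,\eps)\times\T^{n-1}$ carries a metric with $\cP_{\Ric}=\{t<0\}$, $\cZ_{\Ric}=\{t=0\}$ and $\cN_{\Ric}=\{t>0\}$, and with $\dric\equiv\delta$ on both phases.
\item Some connected $n$-manifold satisfies the Ricci sign trichotomy, has both phases and an open Ricci-flat region nonempty, and has $\dric\equiv\delta_c$ on both phases.
\item The same holds with $\dric\equiv\delta_c$ replaced by the two conditions $\dric>\delta_c$ and $\inf\dric=\delta_c$.
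\end{enumerate}
\end{theorem}

The use of the Einstein tensor, and the observation that pinching controls its condition number, are due to \cite{GLZ}. Our bump function is a compactly supported form of the barrier in Hopf's maximum principle \cite{Hopf}, \cite[Section 3.2]{GT}. Testing a nonnegative adjoint solution against a function of this kind is a known device: it underlies the doubling estimate of Fabes and Stroock \cite{FS}. The volume argument is that of the Bendixson--Dulac criterion for flows. What we add is the combination of these two classical ideas, which lets us work on a phase with an arbitrary boundary. Divergence-free tensors of bounded condition number also appear in Yin's work on the Hamilton--Ni pinching problem \cite[Section 8]{Yin}, where the sign of $\Ric$ is fixed in advance.

\section{Divergence-free tensors: a barrier and a flow}\label{sec:tensors}

This section contains all the analysis behind the rigidity statements.

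\subsection{The barrier}

\begin{lemma}[Hopf-type bump function]\label{lem:barrier}
Let $(M^n,g)$ be connected and let $S\subset M$ be closed, with $\varnothing\ne S\ne M$. Then some relatively compact open set $B$ meets $S$ and has the following property. For every constant $\kappa\ge1$ there is $\phi\in C_c^\infty(M)$, vanishing with all its derivatives outside $B$, such that
\[
\inner{A}{\Hess\phi}>0
\]
for every tensor $A>0$ with $\cond A\le\kappa$ at any point of $S\cap B$.
\end{lemma}

\begin{proof}
By connectedness, $S$ has a boundary point $p\in S$. In a chart around $p$, choose a center $q\notin S$ close to $p$ and a ball $B$ about $q$ that contains $p$ and has compact closure in the chart. Translate and rescale the coordinates so that $B=\{\abs x<1\}$, and put $w=1-\abs x^2$. The only critical point of $w$ is $q\notin S$. On the compact set $S\cap\overline B$ we therefore have
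\[
\abs{\nabla w}^2\ge c>0,\qquad \norm{\Hess w}_{\mathrm{op}}\le C
\]
for some constants $c$ and $C$.

For $\alpha>2$, let $\phi=e^{-\alpha/w}$ on $B$ and $\phi=0$ elsewhere. On $B$ we have $0<w\le1$ and
\[
\Hess\phi=\alpha w^{-4}\phi\,\bigl((\alpha-2w)\dd w\otimes\mathrm dw+w^2\Hess w\bigr).
\]
If the eigenvalues of $A$ lie in $[\lambda,\kappa\lambda]$ with $\lambda>0$, then at a point of $S\cap B$
\[
\inner{A}{\Hess\phi}\ge\alpha w^{-4}\phi\,\bigl((\alpha-2)c-n\kappa C\bigr)\lambda .
\]
This is positive once $\alpha>2+n\kappa C/c$.
\end{proof}

\subsection{Proof of support rigidity}

\begin{proof}[Proof of Theorem~\ref{thm:support}]
Let $S$ be the essential support of $T$, that is, the complement of the largest open set on which $T=0$ almost everywhere. By hypothesis $S\ne M$. Suppose that $S\ne\varnothing$, and take $B$ and $\phi$ from Lemma~\ref{lem:barrier} for the constant $\sup_B\kappa$.

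Almost every point where $T\ne0$ lies in $S$ and satisfies
\[
0<\lambda_{\max}(T)\le\tr T\le\kappa\lambda_{\min}(T).
\]
Hence $\inner{T}{\Hess\phi}$ is positive almost everywhere on $B\cap\{T\ne0\}$, and it is zero off this set. The set has positive measure because $B$ meets $S$. Thus $\int_M\inner{T}{\Hess\phi}\dd V>0$, a contradiction.
\end{proof}

\subsection{Proof of density}

We use a standard fact about ordinary differential equations \cite[Chapter V]{Hartman}. A compactly supported $C^1$ vector field $X$ has a unique flow $(\Phi_t)_{t\in\R}$ of $C^1$ diffeomorphisms, and for every open set $U$ Liouville's formula gives
\begin{equation}\label{eq:Liouville}
\Vol(\Phi_1U)=\int_U\exp\Bigl(\int_0^1(\diver X)\circ\Phi_t\dd t\Bigr)\dd V .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Suppose that $S=\overline P$ is not all of $M$, and take $B$ from Lemma~\ref{lem:barrier}. The open set $U=P\cap B$ is nonempty and relatively compact, so $0<\Vol U<\infty$. Take $\phi$ from the lemma for the constant $\sup_U\cond E$, which is finite by (ii), and put
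\[
X=E(\nabla\phi).
\]
This is a compactly supported $C^1$ vector field. Since $\diver E=0$,
\[
\diver X=\inner{E}{\Hess\phi}>0\qquad\text{on }U.
\]

Now $E=0$ on $\partial P$ and $\nabla\phi=0$ on $\partial B$, so every point of $\partial U\subset\partial P\cup\partial B$ is fixed by the flow. An orbit through a point of $U$ therefore never meets $\partial U$, and it stays in $U$ for all $t\in\R$. It follows that $\Phi_1U=U$ and that the integrand in \eqref{eq:Liouville} exceeds $1$ throughout $U$. Hence $\Vol U>\Vol U$, which is absurd.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tensor}]
The sets $P=\{E>0\}$ and $N=\{E<0\}$ are open and disjoint, so $E=0$ on $\partial P$. If $P\ne\varnothing$, then $P$ is dense by Theorem~\ref{thm:dense}, and $N=\varnothing$.
\end{proof}

\section{Sectional curvature}\label{sec:sectional}

\subsection{Proof of sign rigidity}

\begin{proof}[Proof of Theorem~\ref{thm:sectional}]
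Suppose that $P=\cP_{\mathrm{sec}}$ is nonempty and that the pinching is locally uniform on it. Put $E=-\Ein$, which is divergence-free by \eqref{eq:Bianchi}. For any orthonormal basis $e_1,\dots,e_n$,
\[
E(e_1,e_1)=\sum_{i<j}K(e_i\wedge e_j)-\sum_{j\ge2}K(e_1\wedge e_j)
=\sum_{2\le i<j}K(e_i\wedge e_j).
\]
The last sum has $\binom{n-1}2\ge1$ terms. At a point of $P$ with largest sectional curvature $\Lambda$, each term lies in $[\dsec\Lambda,\Lambda]$. Hence
\[
E>0,\qquad\cond E\le1/\dsec\qquad\text{on }P.
\]
Moreover $E=0$ on $\partial P\subset\cZ_{\mathrm{sec}}$. By Theorem~\ref{thm:dense}, $P$ is dense. Its complement contains no nonempty open set, so $\cN_{\mathrm{sec}}$ and the interior of $\cZ_{\mathrm{sec}}$ are empty.

For $P=\cN_{\mathrm{sec}}$ use $E=\Ein$. The last assertion follows, since $g$ is flat when both phases are empty.
\end{proof}

\subsection{The flat set}

\begin{proof}[Proof of Corollary~\ref{cor:separate}]
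Let $P$ and $E$ be as in the preceding proof, so that $W\setminus\cZ_{\mathrm{sec}}=W\cap P$. Each component of $W\cap P$ is open, and its boundary in $W$ lies in $\partial P$. By Theorem~\ref{thm:dense}, applied on $W$, each component is dense in $W$. Hence there is at most one.

A continuous graph splits a suitable coordinate box $W$ into two disjoint nonempty open sets. Both meet the dense set $P$. If the graph lay in $\cZ_{\mathrm{sec}}$, then $W\cap P$ would be disconnected.
\end{proof}

\section{Ricci curvature: rigidity above the threshold}\label{sec:ricci}

\begin{proof}[Proof of Theorem~\ref{thm:ricci}(a)]
Suppose that $P=\cP_{\Ric}$ is nonempty and that the pinching is locally uniformly supercritical on it. Put $E=-\Ein$. At a point of $P$ the Ricci eigenvalues $\lambda_i$ lie in $[\dric\Lambda,\Lambda]$, where $\Lambda$ is the largest of them. The eigenvalues of $2E$ are $\sum_{j\ne i}\lambda_j-\lambda_i$, and
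\[
(n-1)(\dric-\delta_c)\Lambda\le\sum_{j\ne i}\lambda_j-\lambda_i\le(n-1)\Lambda.
\]
Hence
\[
E>0,\qquad\cond E\le\frac1{\dric-\delta_c}\qquad\text{on }P.
\]
Since $E=0$ on $\partial P\subset\cZ_{\Ric}$, Theorem~\ref{thm:dense} shows that $P$ is dense. So $\cN_{\Ric}$ and the interior of $\cZ_{\Ric}$ are empty. For $P=\cN_{\Ric}$ use $E=\Ein$ and replace each $\lambda_i$ by $-\lambda_i$.
\end{proof}

\section{Local Ricci sign change}\label{sec:examples}

Three ideas here come from \cite[Section 6]{GLZ}: the doubly warped ansatz, prescribing the ratio of two Ricci eigenvalues, and attaching two collars to one flat region. We shorten the computations by making $t$ a harmonic function, a gauge familiar from homogeneous cosmology. The Riccati equations of \cite{GLZ} then become linear, and one formula covers all three examples.

\subsection{The Ricci spectrum in a harmonic coordinate}

Let $k=n-2\ge1$. Given smooth functions $a$ and $b$ on $(-\eps,\eps)$, put
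\[
u=-\int_0^ta,\qquad v=-\int_0^tb,\qquad f=u+kv,\qquad Q=kb\bigl(2a+(k-1)b\bigr),
\]
and give $(-\eps,\eps)\times\T^{n-1}$ the metric
\[
g=e^{2f}\dd t^2+e^{2u}\dd x^2+e^{2v}\sum_{j=1}^k\mathrm dy_j^2 .
\]

\begin{lemma}[Ricci eigenvalues]\label{lem:spectrum}
The eigenvalues of $e^{2f}\Ric$ relative to $g$ are $b'$ with multiplicity $k$, together with $a'$ and $a'+kb'+Q$.
\end{lemma}

\begin{proof}
Write $(u_1,\dots,u_{n-1})=(u,v,\dots,v)$, so that $f=\sum u_i$. Let a dot denote the derivative in the arclength $s$, where $\mathrm ds=e^f\dd t$. By the warped product formulas \cite{BO}, the Ricci tensor of $\mathrm ds^2+\sum e^{2u_i}\dd x_i^2$ is diagonal. Its eigenvalues are $-(\ddot u_i+\dot f\dot u_i)$ along the circles and $-\ddot f-\sum\dot u_i^2$ along $\partial_s$.

Every function $\psi(t)$ satisfies $e^{2f}(\ddot\psi+\dot f\dot\psi)=\psi''$. After multiplication by $e^{2f}$, the eigenvalues therefore become $-u_i''$ and
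\[
-f''+(f')^2-\sum(u_i')^2=a'+kb'+(a+kb)^2-a^2-kb^2=a'+kb'+Q.\qedhere
\]
\end{proof}

Where $b'\ne0$, put $\theta=Q/b'$. Up to multiplicity, the Ricci spectrum there is
\begin{equation}\label{eq:spectrum}
e^{-2f}b'\cdot\Bigl(1,\ \frac{a'}{b'},\ \frac{a'}{b'}+k+\theta\Bigr).
\end{equation}
Given $b$ and a constant $C$, the problem
\begin{equation}\label{eq:ode}
a'+Q=(C-k)b',\qquad a(0)=-1,
\end{equation}
is linear in $a$ and has a unique smooth solution. For this $a$ the spectrum is
\begin{equation}\label{eq:exact}
e^{-2f}b'\cdot(1,\ C-k-\theta,\ C).
\end{equation}

\subsection{Below the threshold}

\begin{proof}[Proof of Theorem~\ref{thm:ricci}(b)]
Take $C=1/\delta>k+1$ and $b=-t^2/2$, and solve \eqref{eq:ode}. At $t=0$ we have $b'=Q=a'=0$, so $\Ric=0$. For $t\ne0$ we have $b/b'=t/2$, so $\theta\to0$ as $t\to0$. Since $1<C-k<C$, the middle entry of \eqref{eq:exact} lies between $1$ and $C$ when $\eps$ is small. Thus, for $t\ne0$, the Ricci tensor is definite with the sign of $b'=-t$, and $\dric=1/C=\delta$.
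\end{proof}

\subsection{At the threshold}

\begin{proof}[Proof of Theorem~\ref{thm:ricci}(c) and (d)]
Let $b=\pm e^{-1/t}$ for $t>0$ and $b=0$ for $t\le0$. For (c), let $a$ solve \eqref{eq:ode} with $C=k+1$. For (d), let $a=b-1$. In either case the two signs give two smooth metrics $g_\pm$. For $t\le0$ we have $a=-1$ and $b=0$, so $g_+$ and $g_-$ coincide there, and they are Ricci-flat there by Lemma~\ref{lem:spectrum}.

For $t>0$ we have $b/b'=t^2$, so
\[
\theta=kt^2\bigl(2a+(k-1)b\bigr)=-2kt^2+o(t^2).
\]
Choose $\eps$ so that $-k<\theta<0$ on $(0,\eps)$ for both signs. By \eqref{eq:exact} and \eqref{eq:spectrum}, the spectrum is $e^{-2f}b'$ times
\[
(1,\ 1-\theta,\ n-1)\quad\text{in case (c)},\qquad
(1,\ 1,\ n-1+\theta)\quad\text{in case (d)}.
\]
Hence, for $t>0$, the Ricci tensor of $g_\pm$ is definite with sign $\pm$. In case (c), $\dric\equiv\delta_c$. In case (d), $\dric=1/(n-1+\theta)$, which exceeds $\delta_c$ and tends to $\delta_c$ as $t\downarrow0$.

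Finally, choose disjoint nonempty open sets $V_\pm\subset\T^{n-1}$, and let $M$ be the union of the three open sets
\[
(-\eps,0)\times\T^{n-1},\qquad(-\eps,\eps)\times V_+,\qquad(-\eps,\eps)\times V_-.
\]
This union is connected, and the three sets overlap only where $t<0$. Use $g_+$ on the first two and $g_-$ on the third. The result is a smooth metric on $M$ with the required properties.
\end{proof}

\section{Concluding remarks}

The two curvature rigidity theorems rest only on Lemma~\ref{lem:barrier}, Liouville's formula, the Bianchi identity and one eigenvalue bound each. The table compares the ingredients with those of \cite{GLZ}.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabularx}{\textwidth}{>{\raggedright\arraybackslash}X>{\raggedright\arraybackslash}X}
\toprule
In \cite{GLZ} & Here\\
\midrule
Distance Hessian estimate, virial monotonicity and chains of balls (Sections 2.1 and 2.2) & One bump function in an arbitrary chart\\
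Spectral truncation and scalar-curvature cutoff (Lemmas 2.6 and 5.2) & A flow fixes the zeros of its vector field\\
Cone flux and Gronwall argument (Proposition 3.3) & Theorem~\ref{thm:dense} applied to a component\\
Three separate curvature computations (Section 6) & Formula \eqref{eq:spectrum}\\
\bottomrule
\end{tabularx}
\end{center}

The monotonicity formula of \cite{GLZ} also yields a sharp growth exponent, which our barrier does not track. That exponent is used for the supplementary results on the flat set when $\dsec\ge1/2$ \cite[Theorem 1.6(ii), (iii)]{GLZ}. We have not reproved those results, nor the remaining examples and obstructions in \cite[Sections 4 and 7]{GLZ}. None of them is needed for the theorems above.

\begin{thebibliography}{9}

\bibitem{BO}
R.~L. Bishop and B.~O'Neill, \emph{Manifolds of negative curvature}, Trans. Amer. Math. Soc. \textbf{145} (1969), 1--49.

\bibitem{BS}
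S.~Brendle and R.~Schoen, \emph{Manifolds with $1/4$-pinched curvature are space forms}, J. Amer. Math. Soc. \textbf{22} (2009), 287--307.

\bibitem{FS}
E.~B. Fabes and D.~W. Stroock, \emph{The $L^p$-integrability of Green's functions and fundamental solutions for elliptic and parabolic equations}, Duke Math. J. \textbf{51} (1984), 997--1016.

\bibitem{GLZ}
M.~Gao, Y.~Liu and G.~Zhang, \emph{Curvature sign rigidity and sharp pointwise pinching thresholds}, arXiv:2609.07252 (2026).

\bibitem{GT}
D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{Hartman}
P.~Hartman, \emph{Ordinary Differential Equations}, Wiley, 1964.

\bibitem{Hopf}
E.~Hopf, \emph{Elementare Bemerkungen \"uber die L\"osungen partieller Differentialgleichungen zweiter Ordnung vom elliptischen Typus}, Sitzungsber. Preuss. Akad. Wiss. \textbf{19} (1927), 147--152.

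\bibitem{Yin}
H.~Yin, \emph{Ricci pinching on Riemannian manifolds}, arXiv:2612.24961 (2026).

\end{thebibliography}

\end{document}
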